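# The Topological Method for Santa Claus Stops at 2.7

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Santa Claus problem, indivisible items with fixed values are divided among players who each accept only some of them. The goal is to maximize the smallest value received. The two best published upper bounds on the integrality gap of its configuration LP are 3.534, due to Haxell and Szabó, and 3.4, due to Boehmer and Huang. Both are proved by verifying a topological Hall condition. Boehmer and Huang ask how far this approach can go, and whether it extends to submodular valuations.

We show that it cannot go below 2.7. At every smaller ratio, the Hall condition fails on an instance whose integrality gap is 1. The constant is sharp: at ratio 2.7, the condition holds on all instances with gap 1. The same constant is the exact threshold, on these instances, for completing an arbitrary partial allocation by local moves. For submodular valuations, and already for coverage functions, the Hall condition can fail at every constant ratio.

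## 1 Introduction

An instance of Santa Claus consists of players $P$, items $I$, values $a:I\to\mathbb R^+$, and a set $R_p\subseteq I$ of acceptable items for each player $p$. An *allocation* gives the players pairwise disjoint sets $A(p)\subseteq R_p$. We write $\mathsf{OPT}$ for the largest possible value of $\min_p a(A(p))$.

The standard relaxation is the *configuration LP* of Bansal and Sviridenko [5]. For a target $T$, let $\mathcal C(T,p)=\{C\subseteq R_p: a(C)\ge T\}$. The LP asks for $x\ge 0$ with

$$
\sum_{C\in\mathcal C(T,p)}x_{p,C}\ge 1\quad(p\in P),\qquad
\sum_{p\in P}\ \sum_{C\in\mathcal C(T,p):\,i\in C}x_{p,C}\le 1\quad(i\in I).
\tag{CLP}
$$

Let $T^*$ be the largest feasible target, which we assume to be positive. The *integrality gap* of the instance is $T^*/\mathsf{OPT}$.

Haxell and Szabó [13] bound this gap as follows. Fix $\alpha\in(0,1]$. Call a set of items *minimal* if it has value at least $\alpha T^*$ and none of its proper subsets does. The *allocation graph* $H(\alpha)$ has a vertex $v^p$ for each player $p$ and each minimal set $v\subseteq R_p$. Two vertices $v^p,u^q$ are adjacent if $p\ne q$ and $v\cap u\neq\emptyset$. Let $H(\alpha)|_Q$ be the subgraph induced by the vertices of the players in $Q$, and let $\eta$ be the connectivity parameter defined in Section 2. The *topological Hall condition* is

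$$
\eta\big(H(\alpha)|_Q\big)\ge |Q|\qquad\text{for all }Q\subseteq P. \tag{Hall}
$$

It implies that all players can receive disjoint minimal sets, and hence that the gap is at most $\alpha^{-1}$.

**The story so far and our contribution.** Feige [11] proved that the gap is bounded by a constant. Table 1 lists the later explicit bounds. The first three come from local search, and the next two from (Hall). Instances with gap 2 are known [8].

*Table 1. Upper bounds on the gap, and the limit of the topological method.*

| Reference | Ratio | Statement |
|---|---|---|
| Asadpour, Feige, Saberi [4] | 4 | upper bound, by local search |
| Jansen, Rohwedder [14] | 3.834 | upper bound, by local search |
| Cheng, Mao [9] | 3.808 | upper bound, by local search |
| Haxell, Szabó [13] | 3.534 | (Hall) always holds |
| Boehmer, Huang [7] | 3.4 | (Hall) always holds |
| **This paper** | **2.7** | **(Hall) can fail at every smaller ratio** |

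Boehmer and Huang [7] close their paper with three questions: how much more can be obtained from (Hall), whether the proof can be made constructive, and whether the method applies to non-additive valuations. Our main result concerns the first.

**Theorem 1.** *Let $\rho\ge1$ and $\alpha=1/\rho$.*

1. *If $\rho<2.7$, there is an instance with $\mathsf{OPT}=T^*$ on which (Hall) fails. Moreover, for every vertex $v^p$ of its allocation graph, some optimal allocation gives all of $v$ to $p$.*
2. *If $\rho\ge2.7$, then (Hall) holds on every instance with $\mathsf{OPT}=T^*$. More generally, it holds whenever $\mathsf{OPT}\ge 2.7\,\alpha T^*$.*

Part 1 bounds the parameter $\eta$ itself. Better explosion sequences, more dual solutions or sharper spectral estimates therefore cannot prove (Hall) below 2.7. Discarding vertices that are inconsistent with every optimal allocation does not help either, because our instance has none. Part 2 shows that any failure at a ratio of 2.7 or more must come from the fractionality of the LP.

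The same threshold governs local augmentation, the basis of the best known algorithms. A *partial allocation* gives pairwise disjoint minimal sets to some players, who are then *served*. A *$b$-move* changes the sets of at least one and at most $b$ players, and yields a partial allocation in which all previously served players are still served. Serving a new player counts as a change.

**Theorem 2.** *Let $\rho\ge 1$ and $\alpha=1/\rho$.*

1. *If $\rho<2.7$, then for every $b$ there is an instance with $\mathsf{OPT}=T^*$ and a partial allocation that leaves a player unserved and admits no $b$-move.*
2. *If $\mathsf{OPT}\ge2.7\,\alpha T^*$, then from every partial allocation some sequence of at most $|P|$ $1$-moves serves all players.*

For the third question, let $a$ be a monotone submodular set function common to all players. The definitions above still apply.

**Theorem 3.** *If $a$ is allowed to be a weighted coverage function, then part 1 of Theorem 1 and part 1 of Theorem 2 hold for every $\rho\ge1$.*

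These are results about the method. They do not improve the upper bound of 3.4, they give no lower bound on the gap itself, and they leave open whether (Hall) holds at ratio 2.7 on all instances.

**Our technique.** The negative results come from a structure that we call a *jam*: $d$ disjoint minimal sets that together block more than $d$ disjoint configurations. A jam yields a sphere in the independence complex of the allocation graph. One face of this sphere is maximal in the whole complex, so the sphere cannot be filled.

Jams exist because minimal sets can be wasteful. Scale values so that $\alpha T^*=1$. Items just below $1$, $1/2$ and $1/5$ form minimal sets of two, three and six items. A configuration consisting of one item of each kind and a private item just below $1$ has value nearly $2.7$. Blocking it takes $\frac12+\frac13+\frac16=1$ minimal sets, which is exactly break-even. To obtain a strict gain, we perturb the values on a geometric sequence of scales. Except on the finest scale, the perturbations cancel within each configuration. On the coarsest scale, they allow a minimal set to hold seven small items.

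For the positive results, we weight the items so that every minimal set has weight at most 1, while blocking a configuration of value 2.7 takes weight at least 1.

**Related work.** The constant is $1+\frac{17}{10}$. Both the perturbation and the use of weights are inspired by the $\frac{17}{10}$ analysis of First Fit bin packing by Johnson, Demers, Ullman, Garey and Graham [15], although our sets and weights are different. The induction in Lemma 12 adapts the idea of Aharoni and Haxell [2] and Meshulam [16] that a matching which is hard to dominate forces high connectivity.

Approximating Santa Claus within a factor below 2 is NP-hard [6]. Local search gives a constant-factor approximation in polynomial time [3], with ratio $4+\varepsilon$ [9,10]. Reconfiguration of independent transversals and hypergraph matchings is studied by Hajebi and Haxell [12]. Li [18] recently obtained a constant-factor approximation for the restricted submodular case by resampling. Theorem 3 shows that (Hall) cannot give such a bound.

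**Roadmap.** Section 2 collects the facts we need about $\eta$. Section 3 turns jams into counterexamples, and gives a simple barrier of 2.5 and the proof of Theorem 3. Section 4 raises the barrier to 2.7. Section 5 proves that 2.7 is sharp.

## 2 Preliminaries

**Notation.** We scale values so that $\alpha T^*=1$. Thus $T^*=\rho$, and a set is minimal if it is inclusion-minimal among the sets of value at least 1. An item is *fat* if its value is at least 1, and *thin* otherwise. A minimal set that contains a fat item is a singleton. For a function $\psi$ on items, $\psi(S)$ denotes its sum over $S$. For a vertex $u$ of a graph, $N[u]$ is its closed neighbourhood.

**The parameter $\eta$.** The independence complex $\mathrm{Ind}(G)$ has the independent sets of $G$ as its faces. Let $\eta(G)$ be the least $k\ge0$ such that the reduced homology group $\widetilde H_{k-1}(\mathrm{Ind}(G))$ is nonzero, and let $\eta(G)=\infty$ if there is no such $k$. Our proofs work over the integers and over any field. Homotopical connectivity is never larger than homological connectivity, so the negative results also hold for that version of $\eta$.

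**Theorem 4** (topological Hall theorem [2,16,17]). *If (Hall) holds, then $H(\alpha)$ has an independent set containing one vertex of each player.*

### 2.1 Some observations

Both observations are standard; see [17] for the first.

**Observation 5.** *If $G$ is nonempty and has no edges, then $\eta(G)=\infty$. For every graph $G$ and vertex $u$,*
$$\eta(G)\ge\min\{\eta(G-u),\ \eta(G-N[u])+1\}.$$

*Proof.* In the first case, $\mathrm{Ind}(G)$ is a simplex. In general, $\mathrm{Ind}(G)$ is the union of $\mathrm{Ind}(G-u)$ and a cone with apex $u$. These two complexes intersect in $\mathrm{Ind}(G-N[u])$, and the Mayer–Vietoris sequence gives the inequality. ∎

**Observation 6.** *Suppose that $x_1y_1,\dots,x_ky_k$ is an induced matching of $G$, and that $\sigma=\{x_1,\dots,x_k\}$ is a maximal independent set of $G$. Then $\eta(G)\le k$.*

*Proof.* The independence complex of the matching is the boundary of a cross-polytope, a sphere of dimension $k-1$. Its fundamental cycle has coefficient $\pm1$ on $\sigma$. Since $\sigma$ lies in no larger face of $\mathrm{Ind}(G)$, every boundary has coefficient $0$ on $\sigma$. Hence this cycle is not a boundary. ∎

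## 3 A barrier of 2.5

In this section, $a$ is either additive or a weighted coverage function.

**Definition 7** (jam). A *$\rho$-jam* consists of pairwise disjoint sets $A_1,\dots,A_d$ with union $W$, and pairwise disjoint sets $O_1,\dots,O_D$, such that $D>d$ and the following hold.

- **(J1)** Each $A_i$ is minimal, and $a(W)\ge\rho$.
- **(J2)** For each $j$, we have $a(O_j)\ge\rho$ and $a(O_j\setminus W)<1$.
- **(J3)** For each $i$, some $O_{j(i)}$ contains a minimal set $B_i$ that meets $A_i$ and no other $A_{i'}$.

### 3.1 From jams to instances

The two instances below share some ingredients. We take $N$ disjoint copies of a jam, indexed by $t\in\mathbb Z_N$, and write $A_i^t,O_j^t,B_i^t,W^t$ for the sets in copy $t$. Copy $t$ has $d$ players $h_{i,t}$, called *holders*, and $D$ players $c_{j,t}$, called *claimants*. It also has $d$ new items $f_{i,t}$.

Every item that does not come from the jam has value $\rho$. Values add across copies and across the new items. This preserves both additivity and the coverage property.

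Finally, one further player $z$ accepts only a private item of value $\rho$, which ensures $T^*\le\rho$. In both instances, we can give $f_{i,t}$ to $h_{i,t}$, give $O_j^t$ to $c_{j,t}$, and give $z$ its item. We call this the *standard allocation*. It shows that $\mathsf{OPT}=T^*=\rho$, so that $\alpha T^*=1$ as required.

**Lemma 8.** *If a $\rho$-jam exists, then the conclusion of part 1 of Theorem 1 holds for $\rho$.*

*Proof.* Let $N=D+1$, and add $D$ more fat items $g_1,\dots,g_D$. Holder $h_{i,t}$ accepts $W^t$ and $f_{i,t}$. Claimant $c_{j,t}$ accepts $O_j^t$, all of $g_1,\dots,g_D$, and also $f_{j,t}$ if $j\le d$.

Let $Q$ consist of all holders and claimants. Consider the following pairs of vertices of $H(\alpha)|_Q$.

| Range | $x$: set and player | $y$: set and player |
|---|---|---|
| $i\le d,\ t\in\mathbb Z_N$ | $A_i^t$, for $h_{i,t}$ | $B_i^t$, for $c_{j(i),t}$ |
| $i\le d,\ t\in\mathbb Z_N$ | $\{f_{i,t}\}$, for $c_{i,t}$ | $\{f_{i,t}\}$, for $h_{i,t}$ |
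| $k\le D$ | $\{g_k\}$, for $c_{1,0}$ | $\{g_k\}$, for $c_{2,0}$ |

Each pair is an edge. By (J3), sets from different pairs can intersect only if they are $B_i^t$ and $B_{i'}^t$ with $j(i)=j(i')$. These two vertices belong to the same player, so they are not adjacent. The pairs therefore form an induced matching.

We check that the set $\sigma$ of $x$-vertices is a maximal independent set. A vertex outside $\sigma$ is of one of three kinds.

- Its set is $\{f_{i,t}\}$ or $\{g_k\}$. Then $\sigma$ contains the same set for another player.
- It belongs to $c_{j,t}$, and its set lies in $O_j^t$. By (J2), this set meets some $A_i^t$.
- It belongs to $h_{i,t}$, and its set lies in $W^t$ and differs from $A_i^t$. Since $A_i^t$ is minimal, this set meets some $A_{i'}^t$ with $i'\ne i$.

In each case, the vertex has a neighbour in $\sigma$. By Observation 6,
$$
\eta(H(\alpha)|_Q)\le 2dN+D<(2d+1)N\le(d+D)N=|Q|.
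$$

It remains to extend every vertex to an optimal allocation. The standard allocation leaves the items $g_k$ unused, and they can be added to the set of any claimant. This handles all vertices except the subsets of $W^t$ for $h_{i,t}$, and $\{f_{i,t}\}$ for $c_{i,t}$. For these, modify the standard allocation in copy $t$. Give all of $W^t$ to $h_{i,t}$, give $g_j$ to $c_{j,t}$ in place of $O_j^t$ for each $j$, and give the released item $f_{i,t}$ to $c_{i,t}$. Every player still has value at least $\rho$. ∎

**Lemma 9.** *If a $\rho$-jam exists, then the conclusion of part 1 of Theorem 2 holds for $\rho$.*

*Proof.* Let $N=b+1$. Holder $h_{i,t}$ now accepts only $A_i^t$ and $f_{i,t}$. Claimant $c_{j,t}$ accepts $O_j^t$, and also $f_{j,t-1}$ if $j\le d$.

Give $A_i^t$ to $h_{i,t}$, give $f_{j,t-1}$ to $c_{j,t}$ for $j\le d$, and serve $z$. The claimants with $j>d$ are unserved. Consider any other partial allocation that keeps all served players served.

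Player $z$ cannot change. If a claimant in copy $t$ changes, its new set lies in some $O_j^t$ and so meets $W^t$. Hence a holder in copy $t$ changes. If $h_{i,t}$ changes, it must take $f_{i,t}$, because $A_i^t$ is minimal. Hence $c_{i,t+1}$ changes. Any change therefore reaches all $N>b$ copies. ∎

### 3.2 Two simple jams

Let $\rho<2.5$, and choose $0<\varepsilon\le\frac16$ with $3\varepsilon\le2.5-\rho$. For $A_1,\dots,A_5$, take three pairs of items of value $1-\varepsilon$ and two triples of items of value $\frac12-\varepsilon$. There are six items of each value.

Form $O_1,\dots,O_6$ by giving each set one item of each value and a new private item of value $1-\varepsilon$. Then $a(O_j)=2.5-3\varepsilon\ge\rho$. The private item forms a minimal set with either of the other two items, which gives (J3). This is a $\rho$-jam, so (Hall) can fail at every ratio below 2.5.

With coverage functions, a minimal set can contain arbitrarily many items that are individually valuable.

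*Proof of Theorem 3.* Let $d=\lceil2\rho\rceil$ and $D=d+1$. The items are the cells of a $d\times D$ grid and private items $e_1,\dots,e_D$. Each cell covers an element of its own, of weight $\frac1{2d}$, and an element common to its row, of weight $\frac12-\frac1{2d}$. Each $e_j$ covers an element of its own, of weight $\frac12$.

Let $A_i$ be row $i$, and let $O_j$ be column $j$ together with $e_j$. Any $s\ge1$ cells of one row have value $\frac12+\frac{s-1}{2d}$. Thus each row is minimal, and $a(W)=d\ge\rho$. Also, $a(O_j)=\frac{d+1}2\ge\rho$ and $a(O_j\setminus W)=\frac12$. For (J3), take $B_i=\{(i,1),e_1\}$. This is a $\rho$-jam, and Lemmas 8 and 9 apply. ∎

## 4 Improving the barrier

From now on, values are additive.

**Lemma 10.** *A $\rho$-jam exists for every $\rho\in[1,2.7)$.*

*Proof.* For $k\ge0$, let
$$\beta_k=\frac{1}{25\cdot 2^{k}},\qquad n_k=42\cdot10^k.$$
Choose $K\ge1$ such that $\varepsilon:=\beta_K$ satisfies $4\varepsilon\le2.7-\rho$. Set
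$$D=3\sum_{k<K}n_k+n_K,$$
which is a multiple of 6. We call items *large*, *medium* or *small* according to whether their value is near $1$, $\frac12$ or $\frac15$.

*The sets $A_i$.* Take disjoint sets of the following types. The last column gives the value that remains after a least valuable item is removed.

| Number of sets | Items in each set | Total | Remainder |
|---|---|---|---|
| $6$ | seven of value $\frac15-\beta_0$ | $\frac{28}{25}$ | $\frac{24}{25}$ |
| $2n_{k-1}$, for $1\le k\le K$ | one of value $\frac15+3\beta_k$, five of value $\frac15-\beta_k$ | $\frac65-2\beta_k$ | $1-\beta_k$ |
| $n_k$, for $0\le k<K$ | one of value $\frac12+\beta_k$, two of value $\frac12-\frac32\beta_k$ | $\frac32-2\beta_k$ | $1-\frac12\beta_k$ |
| $n_K/3$ | three of value $\frac12-\varepsilon$ | $\frac32-3\varepsilon$ | $1-2\varepsilon$ |
| $D/2$ | two of value $1-\varepsilon$ | $2-2\varepsilon$ | $1-\varepsilon$ |

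Every total is at least 1 and every remainder is less than 1, so all these sets are minimal. Clearly $a(W)\ge\rho$, and (J1) holds.

*The sets $O_j$.* For each $k\in\{0,\dots,K\}$, there are exactly $n_k$ items of value $\frac15-\beta_k$, because $6\cdot7=n_0$ and $5\cdot2n_{k-1}=n_k$. We can therefore match all medium items with all small items as follows.

| Number of pairs | Medium item | Small item | Sum |
|---|---|---|---|
| $n_k$, for $0\le k<K$ | $\frac12+\beta_k$ | $\frac15-\beta_k$ | $\frac7{10}$ |
| $2n_k$, for $0\le k<K$ | $\frac12-\frac32\beta_k$ | $\frac15+3\beta_{k+1}$ | $\frac7{10}$ |
| $n_K$ | $\frac12-\varepsilon$ | $\frac15-\beta_K$ | $\frac7{10}-2\varepsilon$ |

There are $D$ pairs. To each pair, add one of the $D$ large items of $W$ and a new private item of value $1-\varepsilon$. This gives disjoint sets $O_1,\dots,O_D$ with
$$a(O_j)\ge2.7-4\varepsilon\ge\rho,\qquad a(O_j\setminus W)=1-\varepsilon.$$
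Hence (J2) holds.

Every item of $W$ lies in some $O_j$, and its value is at least $\frac4{25}>\varepsilon$ and less than 1. It thus forms a minimal set with the private item of $O_j$. This gives (J3).

*Counting.* The set $W$ contains $D$ items of each of the three kinds. The large items lie in $D/2$ sets and the medium items in $D/3$ sets. Of the small items, 42 lie in six sets, and the others lie in sets of size six. Therefore
$$
d=\frac D2+\frac D3+6+\frac{D-42}{6}=D-1<D. \qquad ∎
$$

Lemmas 8, 9 and 10 prove part 1 of Theorems 1 and 2.

## 5 The constant 2.7 is sharp

Give an item of value $s$ the weight

$$
\psi(s)=
\begin{cases}
\dfrac{s}{1+s} & \text{if } s\le\frac12,\\[2mm]
\frac13+\frac56\left(s-\frac12\right) & \text{if } \frac12\le s\le\frac7{10},\\[1mm]
\frac12 & \text{if } \frac7{10}\le s<1,\\[1mm]
1 & \text{if } s\ge1.
\end{cases}
$$

**Lemma 11.**

1. *Every minimal set $A$ has $\psi(A)\le1$.*
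2. *Every set $X$ with $\psi(X)<1$ has $a(X)<1.7$.*

*In particular, if $a(C)\ge2.7$ and $\psi(C\cap W)<1$, then $C\setminus W$ contains a minimal set.*

*Proof.* (1) The claim is clear if $|A|=1$. Otherwise all items of $A$ are thin and have weight at most $\frac12$, which settles $|A|=2$.

Let $|A|\ge3$, and let $m$ be the least value in $A$. By minimality, $a(A)<1+m$, and any two items of $A$ have total value less than 1. So at most one item has value above $\frac12$. If there is none, then
$$\psi(A)\le\frac{a(A)}{1+m}<1.$$

Suppose that one item has value $s>\frac12$. Let $B$ consist of the other items, and put $r=1-s$. Then $a(B)<r+m$. Since $a(B)\ge 2m$, we also have $m<r$. The function $m\mapsto\frac{r+m}{1+m}$ is increasing, so
$$\psi(B)\le\frac{a(B)}{1+m}<\frac{r+m}{1+m}\le\frac{2r}{1+r}=1-\frac{s}{2-s}.$$
The function $\frac{s}{2-s}$ is convex. At $s=\frac12$, it has value $\frac13$ and derivative $\frac89\ge\frac56$. Hence $\psi(s)\le\frac s{2-s}$, and $\psi(A)<1$.

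(2) All items of $X$ are thin, and at most one has value at least $\frac7{10}$. We claim that an item of value $s<\frac7{10}$ and weight $w$ satisfies

$$
s\le\tfrac65w+e(w),\qquad\text{where } e(w)=\min\left\{\tfrac1{10},\ \tfrac35\max\{0,\,w-\tfrac16\}\right\}. \tag{1}
$$

For $w\le\frac13$, we have $s=\frac w{1-w}$. This is at most $\frac65w$ when $w\le\frac16$. On $[\frac16,\frac13]$, the left side of (1) is convex, the right side is linear, and they agree at both endpoints. For $w\ge\frac13$, (1) is an equality. This proves the claim.

Suppose that $X$ has no item of value at least $\frac7{10}$. Since $e(w)\le\frac3{10}w$, we get $a(X)\le\frac32\psi(X)<1.7$.

Otherwise, that item has value less than 1, and the others have total weight less than $\frac12$. At most two of them have weight above $\frac16$. If there are two, with weights $w_1$ and $w_2$, then
$$e(w_1)+e(w_2)\le\tfrac35\left(w_1+w_2-\tfrac13\right)<\tfrac1{10}.$$
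In every case, the terms $e(w)$ sum to at most $\frac1{10}$. By (1),
$$a(X)<1+\tfrac65\cdot\tfrac12+\tfrac1{10}=1.7. \qquad ∎$$

Now suppose that $\mathsf{OPT}\ge2.7$. Fix pairwise disjoint sets $O_p\subseteq R_p$ with $a(O_p)\ge2.7$ for all $p\in P$. By disjointness and Lemma 11, the following holds for all $Q\subseteq P$ and $W\subseteq I$:

$$
\psi(W)<|Q|\ \Longrightarrow\ O_p\setminus W\text{ contains a minimal set for some }p\in Q. \tag{2}
$$

**Lemma 12.** *Let $Q\subseteq P$ and $W\subseteq I$. Let $G$ be an induced subgraph of $H(\alpha)|_Q$ that contains every vertex $v^p$ with $p\in Q$ and $v\subseteq O_p\setminus W$. Then $\eta(G)\ge|Q|-\psi(W)$.*

*Proof.* We use induction on the number of vertices of $G$. If $\psi(W)\ge|Q|$, there is nothing to prove. Otherwise $G$ is nonempty by (2). If every vertex $u^q$ of $G$ satisfies $u\subseteq O_q$, then $G$ has no edges and $\eta(G)=\infty$.

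So let $u^q$ be a vertex of $G$ with $u\not\subseteq O_q$. The graph $G-u^q$ satisfies the hypothesis with the same set $W$. The graph $G-N[u^q]$ satisfies it with $W\cup u$, and $\psi(W\cup u)\le\psi(W)+1$ by Lemma 11. By induction,
$$\eta(G-u^q)\ge|Q|-\psi(W),\qquad \eta(G-N[u^q])\ge|Q|-\psi(W)-1.$$
Observation 5 completes the proof. ∎

Taking $W=\emptyset$ and $G=H(\alpha)|_Q$ proves part 2 of Theorem 1.

*Proof of part 2 of Theorem 2.* Call a player $p$ *settled* if it is served by a subset of $O_p$. Let $Q$ be the set of all other players, and let $W$ be the union of the sets they hold.

If some player is unserved, then $\psi(W)\le|Q|-1$ by Lemma 11. By (2), some $p\in Q$ has a minimal set in $O_p\setminus W$. This set also avoids the sets of the settled players. Giving it to $p$ is therefore a $1$-move, and it increases the number of settled players. After at most $|P|$ such moves, everyone is served. ∎

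The moves in this proof depend on an optimal allocation, so it does not give an algorithm.

Our last statement needs no assumption on $\mathsf{OPT}$. It shows that Observation 6 cannot give a barrier above 2.7 even on fractional instances.

**Proposition 13.** *If $\rho\ge2.7$, then on every instance and for every $Q\subseteq P$, each maximal independent set of $H(\alpha)|_Q$ has at least $|Q|$ vertices.*

*Proof.* Let $\sigma$ be an independent set with $|\sigma|<|Q|$, and let $W$ be the union of its sets. Let $x$ solve (CLP) with target $T^*=\rho$. Then
$$\sum_{p\in Q}\sum_{C}x_{p,C}\,\psi(C\cap W)\le\psi(W)\le|\sigma|<|Q|\le\sum_{p\in Q}\sum_Cx_{p,C}.$$
So some configuration $C$ of some $p\in Q$ has $\psi(C\cap W)<1$. By Lemma 11, there is a minimal set $v\subseteq C\setminus W$, and $v^p$ can be added to $\sigma$. ∎

**Open problems.** By Theorem 1 and [7], the best ratio that (Hall) can certify on all instances lies between 2.7 and 3.4. Proposition 13 suggests that it is 2.7. Proving this would require a fractional version of Lemma 12, in the way that the theorem of Aharoni, Berger and Meshulam [1] gives a fractional version of the bound of Aharoni and Haxell. A topological proof of a bound below 2.7 would have to use a different complex, for example one built from a particular LP solution. Finally, can the short sequence of moves in Theorem 2 be found in polynomial time?
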